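\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Eo}{\mathcal{E}_\omega}
\newcommand{\Po}{Pr_\omega}
\newcommand{\Vo}{\mathrm{Var}_\omega}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Transient Random Walks in One-dimensional Random Environment:
a Short Proof of the Quenched Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short self-contained proof of Goldsheid's quenched Central
Limit Theorem (CLT) for the position of a transient nearest neighbour
walk in a random environment on $\mathbb{Z}$. It covers his criterion
for ergodic environments and its applications to i.i.d.\ and to
uniformly ergodic environments. The i.i.d.\ case is reduced to one
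estimate, on the oscillation of the centred mean hitting time between
consecutive fourth powers.
\end{abstract}

\section{Introduction}

The law of large numbers for a walk in a one-dimensional random
environment is due to Solomon \cite{So}, and the annealed limit laws
in the transient case to Kesten--Kozlov--Spitzer \cite{KKS}. Quenched
limit laws came much later. Alili \cite{Al} obtained the CLT for
hitting times. The CLT for the position, in almost every environment,
was proved by Goldsheid \cite{G} and independently by Peterson
\cite{P}, who obtained a functional version for uniformly elliptic
mixing environments. (The martingale argument in \cite{Z} gives the
convergence only in probability with respect to the environment.)

Our purpose is to prove the main results of \cite{G}, Theorems 3--6
there, by a simpler argument. They appear below as Theorems
\ref{Th1}--\ref{Th4}, in the same order.

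Theorem \ref{Th1} is the CLT for the hitting time $T(n)$. Theorem
\ref{Th2} says that the CLT for the position $X(t)$ is equivalent to a
condition on the increments of $G(n)$, the quenched mean of $T(n)$
minus its annealed mean. Theorems \ref{Th3} and \ref{Th4} check this
condition for i.i.d.\ and for uniformly ergodic environments.

The difficulty lies in Theorem \ref{Th3}. One must bound the increment
of $G$ over an interval whose length is itself determined by a value
of $G$. In \cite[Lemmas 4--6]{G} this is done in three stages. A
maximal inequality is proved by expanding $G$ into products,
truncating, and splitting the sums into residue classes. An almost
sure bound on the growth of $G$ is then obtained along one
subsequence, and an almost sure bound on its increments along another.
Each of the two has to be extended to the remaining indices. The later
papers \cite{Bo,DG} adapt this scheme to other models. Ahn--Peterson
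\cite{AP}, who study rates of convergence, obtain sharper increment
bounds by a martingale approximation and quote the growth bound from
\cite{G}.

Here these stages are replaced by one statement: \emph{almost surely,
the oscillation of $G$ on $[j^4,(j+1)^4]$ is $o(j^2)$.} Adding up the
oscillations shows that $G$ is $o(j^3)$ on this block, which is less
than the length of a block. So the interval in question meets at most
two blocks, and the same statement bounds the increment over it. The
statement is proved by summing one series. The maximal inequality
needed for that comes from a relation $K\le aK+C\sqrt{\ell}$ with
$a<1$, and requires no expansion or truncation.

The remaining ingredients are known. The idea of comparing $G$ with a
martingale is taken from \cite{AP}. The proof of Theorem \ref{Th1} is
the usual check of Lindeberg's condition \cite{Al,P,Bo}, and the
passage from $T(n)$ to $X(t)$ follows \cite{KKS,G}, except that both
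centerings are handled at once. We do not need the formula for the
variance of $T(n)$, which \cite{G} derives from difference equations.
It is enough to count edge crossings, as in \cite{KKS}, and to use the
argument behind Kac's moment formula (see \cite{FP}).

\smallskip\noindent
The rest of this section fixes the setting. Section 2 states the
theorems and Section 3 proves them. The Appendix contains the proof of
an elementary lemma on hitting times. It also contains a supplement,
not needed for the results of \cite{G}, which removes the assumption
of a moment higher than the second from Theorem \ref{Th3}.

\subsection{Description of the model.}

Let $\TT$ be an invertible measure preserving transformation of a
probability space $(\Omega,\mathcal{F},\PP)$ and let
$p:\Omega\to(0,1)$ be measurable. Write $p_k=p(\TT^k\omega)$ and
$q_k=1-p_k$. Given the environment $\omega$, the walk $X(t)$,
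$t=0,1,\dots$, is the Markov chain on $\mathbb{Z}$ which jumps from
$k$ to $k+1$ with probability $p_k$ and to $k-1$ with probability
$q_k$. Its law, when $X(0)=0$, is the \emph{quenched} law $\Po$. The
measure $\PP(d\omega)\Po(dX)$ is the \emph{annealed} law. The
environment is called \emph{i.i.d.}\ if the $p_k$ are independent.

\subsection{Notations and assumptions.}

\noindent{\it 1. Notations.} We write $\EE$ and $\|\cdot\|_s$ for the
expectation and the $L_s$ norm under $\PP$, and $\Eo$, $\Vo$ for the
expectation and the variance under $\Po$. The standard normal
distribution function is $\Phi$. Put
\[
T(n)=\inf\{t:X(t)=n\},\qquad A_k=q_k/p_k,\qquad
\Pi_n=A_0A_{-1}\cdots A_{1-n},\qquad \Pi_0=1 .
\]

\noindent{\it 2. Standing assumptions.} The following is assumed in
all our statements.

\smallskip\noindent\textbf{Condition S}
\begin{description}
\item[S1] $\TT$ is ergodic.
\item[S2] The moments $\EE\Pi_n^2$ are finite and
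$r(2)=\limsup_{n\to\infty}(\EE\Pi_n^2)^{1/n}<1$.
\end{description}
Thus $\|\Pi_n\|_2$ decays exponentially. In the i.i.d.\ case
\textbf{S2} reads $\EE A_0^2<1$.

\smallskip\noindent{\it Remark.} Besides ergodicity and $r(2)<1$,
\cite{G} imposes moment conditions of some order $\gamma>2$, among
them $\EE p_0^{-\gamma}<\infty$. The finiteness of each $\EE\Pi_n^2$
is implicit there. Without it the variance in the CLT is infinite (see
the end of Section \ref{sA1}).

\smallskip\noindent{\it 3. Results used without proof.} Apart from
Birkhoff's ergodic theorem, we use two classical facts.

\emph{Lindeberg's theorem.} Let $\xi_k$ be independent and centred.
Suppose that $n^{-1}\sum_{k<n}E\xi_k^2\to\sigma^2\in(0,\infty)$ and
that $n^{-1}\sum_{k<n}E(\xi_k^2;\,|\xi_k|\ge\varepsilon\sqrt n)\to0$
for each $\varepsilon>0$. Then the distribution function of
$\sum_{k<n}\xi_k/(\sigma\sqrt n)$ tends to $\Phi$ uniformly.

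\emph{Burkholder's inequality} \cite{Bu}. For $s\ge2$ there is a
constant $C_s$ such that martingale differences $D_0,D_1,\dots$ in
$L_s$ satisfy
\begin{equation}\label{Burk}
\Big\|\max_{n\le\ell}\Big|\sum_{k<n}D_k\Big|\,\Big\|_s
\le C_s\Big\|\Big(\sum_{k<\ell}D_k^2\Big)^{1/2}\Big\|_s
\le C_s\sqrt{\ell}\,\max_{k<\ell}\|D_k\|_s .
\end{equation}
(The second inequality is the triangle inequality in $L_{s/2}$.)

\subsection{Preliminaries: moments of hitting times.}

Define
\begin{equation}\label{mu}
\mu_0=1+2\sum_{n\ge1}\Pi_n,\qquad
\mu_k(\omega)=\mu_0(\TT^k\omega),\qquad \mu=\EE\mu_0 .
\end{equation}
By \textbf{S2}, $\|\mu_0\|_2<\infty$. Directly from the definition,
\begin{equation}\label{rec}
\mu_k=1+A_k(1+\mu_{k-1}).
\end{equation}
The next lemma is known \cite{So,Al,G}. A short proof is given in
Section \ref{sA1}.

\begin{lemma}\label{L1}
For $\PP$-almost every $\omega$ and all $k\in\mathbb{Z}$, the walk
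started at $k$ reaches $k+1$ in mean time $\mu_k$. Moreover,
$\EE\Eo\big(T(1)^2\big)<\infty$.
\end{lemma}

In particular the times $\tau_k=T(k+1)-T(k)$, $k\ge0$, are finite. By
the strong Markov property they are independent under $\Po$, and
$\tau_k$ has the law that $\tau_0$ has in the environment
$\TT^k\omega$. Hence they are identically distributed under the
annealed law.

If $Y_k$ are identically distributed and square integrable, then
$\sum_kP(Y_k^2>\varepsilon k)$ is finite for every $\varepsilon>0$. By
the Borel--Cantelli lemma,
\begin{equation}\label{max}
\max_{0\le k\le n}|Y_k|=o(\sqrt n)\quad\hbox{almost surely.}
\end{equation}
This applies to $Y_k=\mu_k$. It also applies to $Y_k=\tau_k$ under the
annealed law, and therefore under $\Po$ for $\PP$-almost every
$\omega$.

\smallskip\noindent\textbf{Definition 1} (\cite{G}). \textit{The
environment is uniformly ergodic if there are numbers
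$\varepsilon_n\to0$ such that
$|\sum_{k=1}^n(\mu_k-\mu)|\le n\varepsilon_n$ for all $n$ and all
$\omega$.}

\section{Main Results}

Put
\[
\sigma^2=\EE\Vo(\tau_0),\qquad \sigma^*=\mu^{-3/2}\sigma .
\]
Lemma \ref{L1} gives $\sigma<\infty$. Also $\sigma>0$, since
$\Po\{\tau_0=1\}=p_0\in(0,1)$. For real $y\ge0$ let
\[
H(y)=\sum_{k=0}^{\lfloor y\rfloor-1}\mu_k=\Eo T(\lfloor y\rfloor),
\qquad G(y)=H(y)-\mu y .
\]
Note that $0\le G(\lfloor y\rfloor)-G(y)<\mu$.

\smallskip\noindent\textbf{Definition 2} (\cite{G}). \textit{The
explicit centering is
\[
b(t)=2\mu^{-1}t-\mu^{-1}H(\mu^{-1}t)=\mu^{-1}t-\mu^{-1}G(\mu^{-1}t).
\]
The implicit centering is the integer $\tilde b(t)$ determined by
$H(\tilde b(t))\le t<H(\tilde b(t)+1)$.}

\smallskip
To treat them together, we let $(\bar b(t),c(t))$ stand for either of
the pairs
\begin{equation}\label{pairs}
\big(b(t),\ \mu^{-1}t\big)\qquad\hbox{and}\qquad
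\big(\tilde b(t),\ \tilde b(t)\big).
\end{equation}
By the ergodic theorem $H(y)\sim\mu y$ almost surely. So in both cases
$\bar b(t)\sim c(t)\sim\mu^{-1}t$.

\begin{theorem}[\cite{Al}]\label{Th1}
For $\PP$-almost every $\omega$, uniformly in $x$,
\[
\lim_{n\to\infty}
\Po\left\{\frac{T(n)-H(n)}{\sigma\sqrt n}\le x\right\}=\Phi(x).
\]
\end{theorem}

\begin{theorem}\label{Th2}
Choose either pair in (\ref{pairs}). For $\PP$-almost every $\omega$,
the convergence
\begin{equation}\label{clt}
\lim_{t\to\infty}
\Po\left\{\frac{X(t)-\bar b(t)}{\sigma^*\sqrt t}\le x\right\}=\Phi(x)
\quad\hbox{uniformly in $x\in\mathbb{R}$}
\end{equation}
takes place if and only if, for every rational $x$,
\begin{equation}\label{rel}
G\big(\bar b(t)+x\sigma^*\sqrt t\,\big)-G\big(c(t)\big)=o(\sqrt t\,).
\end{equation}
In particular, if (\ref{rel}) holds almost surely for each real $x$,
then (\ref{clt}) holds for $\PP$-almost every $\omega$.
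\end{theorem}

\noindent{\it Remark.} The last assertion is Theorem 4 of \cite{G}.
There the left side of (\ref{rel}) is written as the sum of
$\mu_k-\mu$ from $k=c(t)$ to $k=\bar b(t)+x\sigma^*\sqrt t$. The two
expressions differ by one end term and a bounded rounding error, which
is $o(\sqrt t)$ by (\ref{max}).

\begin{theorem}\label{Th3}
Let the environment be i.i.d., with $\EE A_0^\gamma<\infty$ for some
$\gamma>2$. Then for $\PP$-almost every $\omega$ and both pairs
(\ref{pairs}), relation (\ref{rel}) holds for all real $x$. Hence
(\ref{clt}) holds with $\bar b=b$ and with $\bar b=\tilde b$.
\end{theorem}

\noindent{\it Remark.} Since $A_0<p_0^{-1}$, the assumption on
$A_0^\gamma$ follows from those of \cite{G}. Section \ref{sA2} shows
that it can be omitted.

\begin{theorem}\label{Th4}
Let the environment be uniformly ergodic. Then for $\PP$-almost every
$\omega$ and $\bar b=c=\tilde b$, relation (\ref{rel}) holds for all
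real $x$. Hence (\ref{clt}) holds with $\bar b=\tilde b$.
\end{theorem}

\section{Proofs}

\noindent{\bf Proof of Theorem \ref{Th1}.} We have
$T(n)-H(n)=\sum_{k<n}\xi_k$, where the $\xi_k=\tau_k-\mu_k$ are
independent and centred under $\Po$. By the ergodic theorem, for
almost every $\omega$ and all integers $L\ge0$,
\[
\frac1n\sum_{k<n}\Eo\big(\xi_k^2;\,|\xi_k|\ge L\big)\ \longrightarrow\
\EE\Eo\big(\xi_0^2;\,|\xi_0|\ge L\big).
\]
The limit equals $\sigma^2$ for $L=0$ and tends to $0$ as
$L\to\infty$. Since $\varepsilon\sqrt n$ eventually exceeds any fixed
$L$, both hypotheses of Lindeberg's theorem hold. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{Th2}.}
{\it Part 1: passing to the maximum.} Let $n_t=\max_{u\le t}X(u)$, so
that $T(n_t)\le t<T(n_t+1)$. The walk makes unit steps, so by
(\ref{max}), almost surely,
\[
0\le n_t-X(t)\le t-T(n_t)\le\max_{k\le t}\tau_k=o(\sqrt t\,).
\]
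We may therefore replace $X(t)$ by $n_t+1$ in (\ref{clt}). As
distribution functions are monotone and $\Phi$ is continuous,
(\ref{clt}) is equivalent to the statement that for every rational $x$
\begin{equation}\label{goal}
\Po\{n_t+1\le y\}\to\Phi(x),\qquad\hbox{where }\
y=\bar b(t)+x\sigma^*\sqrt t .
\end{equation}

\noindent{\it Part 2: inversion.} By Theorem \ref{Th1} and the
symmetry of the normal law,
\begin{equation}\label{inv}
\Po\{n_t+1\le y\}=\Po\{T(\lfloor y\rfloor)>t\}
=\Phi\left(\frac{H(y)-t}{\sigma\sqrt{\lfloor y\rfloor}}\right)+o(1).
\end{equation}
Here $\sigma\sqrt{\lfloor y\rfloor}\sim\mu\sigma^*\sqrt t$, because
$y\sim\mu^{-1}t$. Next, both pairs (\ref{pairs}) satisfy
\[
\mu\bar b(t)+G(c(t))=t+o(\sqrt t\,).
\]
Indeed, for the first pair the left side is exactly $t$. For the
second it is $H(\tilde b(t))$, which differs from $t$ by less than
$\mu_{\tilde b(t)}=o(\sqrt t)$. Consequently
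\[
H(y)-t=\mu y+G(y)-t
=x\mu\sigma^*\sqrt t+\big[G(y)-G(c(t))\big]+o(\sqrt t\,).
\]
So the argument of $\Phi$ in (\ref{inv}) tends to $x$ if and only if
(\ref{rel}) holds. Since $\Phi$ is continuous and strictly increasing,
(\ref{goal}) is equivalent to (\ref{rel}). $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{Th3}.} For $j\ge0$ let
\[
I_j=[\,j^4,(j+1)^4\,],\qquad R_j=\sup_{y,z\in I_j}|G(y)-G(z)| .
\]
The block $I_j$ has length $\ell_j\sim4j^3$.

\begin{lemma}\label{L2}
Under the assumptions of Theorem \ref{Th3}, $R_j=o(j^2)$ almost
surely.
\end{lemma}

We first deduce the theorem. Fix $x$, let $y$ be as in (\ref{goal}),
and choose $j=j(t)$ so that $c(t)\in I_j$. Then
$j^2\sim\sqrt{t/\mu}$. Since $G(0)=0$, the lemma gives
\[
|G(c(t))|\le R_0+\dots+R_j=o(j^3).
\]
The difference $\bar b(t)-c(t)$ is either $-\mu^{-1}G(c(t))$ or $0$,
so $y-c(t)=o(j^3)$. For large $t$ the point $y$ therefore lies in
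$I_{j-1}\cup I_j\cup I_{j+1}$, and
\[
|G(y)-G(c(t))|\le R_{j-1}+R_j+R_{j+1}=o(j^2)=o(\sqrt t\,).
\]
This is (\ref{rel}).

\smallskip\noindent{\it Proof of Lemma \ref{L2}.} As $\EE A_0^2<1$ and
$\EE A_0^\gamma<\infty$, dominated convergence gives an $s>2$ with
$\|A_0\|_s<1$. Then $a=\EE A_0<1$, and $\|\mu_0\|_s<\infty$ because
$\|\Pi_n\|_s=\|A_0\|_s^n$.

The variable $\mu_{k-1}$ is a function of $(A_i)_{i<k}$, and $A_k$ is
independent of these. Taking expectations in (\ref{rec}) gives
$\mu=1+a(1+\mu)$. Subtracting this from (\ref{rec}), we get
\[
\mu_k-\mu=a(\mu_{k-1}-\mu)+D_k,\qquad D_k=(A_k-a)(1+\mu_{k-1}).
\]
The $D_k$ are identically distributed martingale differences in $L_s$
for the filtration generated by $(A_i)_{i\le k}$. Summation over
$0\le k<n$ yields
\[
G(n)=a\,G(n)\circ\TT^{-1}+\sum_{k=0}^{n-1}D_k .
\]
Let $K_\ell=\big\|\max_{n=0,\dots,\ell}|G(n)|\,\big\|_s$, which is
finite. Since $\TT$ preserves $\PP$, the last identity and
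(\ref{Burk}) give
\begin{equation}\label{K}
K_\ell\le aK_\ell+C_s\|D_0\|_s\sqrt\ell,\qquad\hbox{so that}\qquad
K_\ell=O(\sqrt\ell\,).
\end{equation}
By stationarity, $\|R_j\|_s\le2K_{\ell_j}+\mu=O(j^{3/2})$. Since
$s>2$,
\[
\EE\sum_{j\ge1}\big(R_j/j^2\big)^s\le C\sum_{j\ge1}j^{-s/2}<\infty .
\]
Thus the series on the left converges almost surely, and its terms
tend to zero. This proves the lemma, and with it Theorem \ref{Th3}.
$\Box$

\smallskip\noindent{\it Remark.} Blocks with endpoints $j^m$, $m\ge2$,
would have oscillations $o(j^{m/2})$. These add up to $o(j^{m/2+1})$,
while a block has length of order $j^{m-1}$. The argument closes when
$m/2+1\le m-1$, which explains the choice $m=4$.

\medskip\noindent{\bf Proof of Theorem \ref{Th4}.} We argue as in
\cite{G}. Definition 1, applied at $\TT^{m-1}\omega$, gives
$|G(m+n)-G(m)|\le n\varepsilon_n$ for all integers $m\ge0$, $n\ge1$.
For $x\ne0$ and large $t$, the left side of (\ref{rel}) is thus at
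most $n\varepsilon_n+\mu$ in absolute value, where
$n=|\lfloor x\sigma^*\sqrt t\rfloor|$. This is $o(\sqrt t)$. For $x=0$
it vanishes. $\Box$

\section{Appendix}

\subsection{Proof of Lemma \ref{L1}.}\label{sA1}

By stationarity it suffices to prove the first assertion for $k=0$.
Fix $\omega$ with $\mu_0<\infty$ and write $T=T(1)\le\infty$. For
$n\ge0$ let $g_n$ be the mean number of visits to $-n$ at times
$0\le u<T$. It is finite, since after each visit the walk goes
straight to $1$ with probability $p_{-n}\cdots p_0>0$.

Up to time $T$, the mean number of jumps from $-n$ to the right is
$d_n=p_{-n}g_n$, and to the left it is $q_{-n}g_n=A_{-n}d_n$. There is
at most one jump from $0$ to $1$. The crossings of any edge to the
left of $0$ alternate in direction, starting with a jump to the left.
Therefore
\[
d_0\le1,\qquad d_{n+1}\le A_{-n}d_n,
\]
with equalities if $T$ is almost surely finite. It follows that
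$d_n\le\Pi_n$ and
\[
g_n=(1+A_{-n})d_n\le\Pi_n+\Pi_{n+1},\qquad
\Eo T=\sum_{n\ge0}g_n\le\mu_0<\infty .
\]
So $T$ is almost surely finite, equalities hold, and $\Eo T=\mu_0$.

For the second assertion, note that $T^2\le2\sum_{0\le u<T}(T-u)$.
Given that $u<T$ and $X(u)=-n$, the remaining time $T-u$ has mean
$\mu_{-n}+\dots+\mu_0$, by the Markov property. Hence
\[
\Eo (T^2)\le2\sum_{n\ge0}(\Pi_n+\Pi_{n+1})(\mu_{-n}+\dots+\mu_0).
\]
By the Cauchy--Schwarz inequality and \textbf{S2},
\[
\EE\Eo (T^2)\le2\|\mu_0\|_2\sum_{n\ge0}(n+1)
\big(\|\Pi_n\|_2+\|\Pi_{n+1}\|_2\big)<\infty .\qquad\Box
\]

\noindent{\it Remark.} The number $N$ of jumps from $0$ to $-1$ before
time $T$ is geometric with variance $A_0(1+A_0)$, and
$\Eo(T\,|\,N)=1+N(1+\mu_{-1})$. Thus
\[
\Vo(T)\ge A_0^2(1+\mu_{-1})^2=(\mu_0-1)^2\ge4\sum_{n\ge1}\Pi_n^2 .
\]
So $\sigma<\infty$ forces every $\EE\Pi_n^2$ to be finite, and in the
i.i.d.\ case it forces $\EE A_0^2<1$. A closed formula for $\sigma^2$
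in that case can be found in \cite[Section 2]{AP}.

\subsection{The i.i.d.\ case with two moments only.}\label{sA2}

We show that Lemma \ref{L2}, and hence Theorem \ref{Th3}, holds for
every i.i.d.\ environment with $\EE A_0^2<1$. By the last remark, no
weaker condition makes $\sigma$ finite.

The proof of (\ref{K}) is valid for $s=2$, and $K_\ell$ now refers to
this value. Chebyshev's inequality alone gives
$\PP\{R_j>\varepsilon j^2\}=O(1/j)$, which is not summable. We square
this bound by the stopping argument familiar from
Hoffmann-J{\o}rgensen's inequality \cite{HJ}.

For integers $0\le m\le n$ put
\[
G_m(n)=\sum_{k=m}^{n-1}\Big(1-\mu+2\sum_{i=m}^kA_i\cdots A_k\Big),
\qquad U_m=2\sum_{i<m}\ \sum_{k\ge m}A_i\cdots A_k .
\]
Then $G_m$ depends only on $(A_i)_{i\ge m}$, and by (\ref{mu})
\begin{equation}\label{U}
0\le G(n)-G(m)-G_m(n)\le U_m .
\end{equation}
The $U_m$ are identically distributed and
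$\|U_m\|_2\le2\sum_nn\|A_0\|_2^n<\infty$, so (\ref{max}) applies to
them.

Fix $\varepsilon>0$ and put $h=\varepsilon j^2$. Let $\nu$ be the
least integer in $I_j$ with $|G(\nu)-G(j^4)|>h$, and let $\nu=\infty$
if there is none. Consider the event
\[
B_j=\Big\{\nu<\infty,\ \max_{0\le n\le\ell_j}|G_\nu(\nu+n)|>h\Big\}.
\]
The event $\{\nu=m\}$ is determined by $(A_i)_{i<m}$. It is therefore
independent of $G_m(m+\cdot)$, whose law does not depend on $m$.
Summing over $m$ and using (\ref{U}) and Chebyshev's inequality, we
get
\[
\PP(B_j)=\PP\{\nu<\infty\}\,
\PP\Big\{\max_{0\le n\le\ell_j}|G_0(n)|>h\Big\}
\le\frac{K_{\ell_j}^2\,(K_{\ell_j}+\|U_0\|_2)^2}{h^4}=O(j^{-2}).
\]
Almost surely, then, $B_j$ fails for all large $j$. Take such a $j$
and an integer $n\in I_j$. If $n<\nu$, then $|G(n)-G(j^4)|\le h$. If
$n\ge\nu$, then by (\ref{U}) and (\ref{max})
\[
|G(n)-G(j^4)|\le h+|\mu_{\nu-1}-\mu|+U_\nu+h=2\varepsilon j^2+o(j^2).
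\]
Hence $\limsup_jR_j/j^2\le4\varepsilon$ almost surely. It remains to
let $\varepsilon\to0$ along a sequence. $\Box$

\end{document}
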